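# Checking Integrity Constraints in Expressive Description Logics

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the complexity of checking integrity constraints in description logics under the semantics of Motik, Horrocks, and Sattler, in which constraints must hold in all minimal Herbrand models of a Skolemized ontology. The known decision procedure for ontologies with existential quantifiers covers $\mathcal{ALCHI}$ and has no elementary bound. We show that, with unary Skolem functions, the problem is 2ExpTime-complete for every logic from $\mathcal{ALC}$ up to $\mathcal{SHIQ}$, $\mathcal{SHOQ}$, or $\mathcal{SHOI}$. The main difficulty is that equality is minimized too, so a smaller model may split the elements of a larger one. Combining nominals, inverse roles, and functionality makes the problem $\Pi^1_1$-complete, so constraint checking for OWL DL is undecidable. Finally, if nested existential quantifiers receive Skolem functions of higher arity, then the problem is undecidable already for $\mathcal{SH}$.

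## 1. Introduction

Description logics (DLs) (Baader, Calvanese, McGuinness, Nardi, & Patel-Schneider, 2007) are the formal basis of the ontology language OWL. DL axioms resemble database schema statements, but they are used differently. The axiom "every employee has an identifier" makes a reasoner infer that an identifier exists, whereas a database would report that it is missing. Applications that manage data need both readings.

To provide them, Motik, Horrocks, and Sattler (2009) introduced *extended knowledge bases*, in which *standard* axioms are used for inference and *integrity constraints* are used as checks. The constraints are satisfied if they hold in every minimal Herbrand model of the Skolemized standard axioms and the data. Motik et al. reduced constraint checking to disjunctive logic programming when the standard axioms contain no existential quantifiers. With existential quantifiers, they obtained a decision procedure for $\mathcal{ALCHI}$ through monadic second-order (MSO) logic on trees.

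This leaves two questions. The first is the exact complexity, since the reduction to MSO gives no elementary bound. The second is whether the problem remains decidable with transitive roles, number restrictions, and nominals, all of which are available in OWL DL. To the best of our knowledge, both questions have remained open.

We answer them as follows.

| Language of the standard axioms | Constraint satisfaction | Theorem |
|---|---|---|
| from $\mathcal{ALC}$ up to $\mathcal{SHIQ}$, $\mathcal{SHOQ}$, or $\mathcal{SHOI}$ | 2ExpTime-complete | 1 and 2 |
| from $\mathcal{ALCOIF}$ up to $\mathcal{SHOIQ}$ | $\Pi^1_1$-complete | 3 |
| $\mathcal{SH}$, with outer Skolemization of nested quantifiers | undecidable | 4 |

The first two rows concern unary Skolem functions. This agrees with the *outer* Skolemization of Motik et al. whenever no existential quantifier is nested inside another restriction, and both lower bounds use only such axioms. The third row shows that the upper bound cannot be extended to outer Skolemization of arbitrarily nested axioms. Our algorithm allows arbitrary $\mathcal{SHOIQ}$ constraints.

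## 2. Preliminaries

We assume the usual syntax and semantics of $\mathcal{SHOIQ}$ (Horrocks & Sattler, 2007), with numbers written in unary. The logics $\mathcal{SHIQ}$, $\mathcal{SHOQ}$, and $\mathcal{SHOI}$ omit nominals, inverse roles, and number restrictions, respectively, and $\mathcal{SH}$ omits all three. The logic $\mathcal{ALCOIF}$ extends $\mathcal{ALC}$ with nominals, inverse roles, and axioms $\top\sqsubseteq{\leq}1\,R.\top$.

A *TBox* is a finite set of general concept inclusions (GCIs) and *role axioms*, which are role inclusions and transitivity axioms. An *ABox* is a finite set of assertions $A(a)$, $\neg A(a)$, $r(a,b)$, $a\approx b$, and $a\not\approx b$. An *extended knowledge base* $\mathcal K=(\mathcal S,\mathcal C,\mathcal A)$ consists of a standard TBox $\mathcal S$, a constraint TBox $\mathcal C$, and an ABox $\mathcal A$. We assume that the set $N_I$ of its individuals is not empty. If $R(x,y)$ holds, we call $y$ an *$R$-neighbor* of $x$.

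Let $\sqsubseteq^*$ be the reflexive-transitive closure of the role inclusions of $\mathcal S$ and their inverses. A role is *transitive* if $\mathcal S$ declares it or its inverse to be so. A role $S$ is *simple* if $T\sqsubseteq^* S$ holds for no transitive $T$. Number restrictions in $\mathcal S$ must use simple roles. We use the following standard fact.

> (∗) Let a set of role edges satisfy the role inclusions of $\mathcal S$. Its closure under the role axioms contains $R(x,y)$ if and only if the set contains either $R(x,y)$ or a nonempty $T$-path from $x$ to $y$ for some transitive $T\sqsubseteq^*R$. In particular, simple roles gain no edges.

We write $\exists R.D$ as ${\geq}1\,R.D$, and ${\leq}n\,R.\neg D$ as $\forall^nR.D$. Thus $\forall^nR.D$ says that all but at most $n$ $R$-neighbors satisfy $D$, and $\forall^0$ is $\forall$. Let $C_{\mathcal S}$ be the conjunction of $\neg C\sqcup D$ over all $C\sqsubseteq D\in\mathcal S$, in negation-normal form. It is built from $\top$, $\bot$, and the *literals* $A$, $\neg A$, $\{a\}$, $\neg\{a\}$ using $\sqcap$, $\sqcup$, ${\geq}n$ with $n\geq1$, and $\forall^n$. A role $S$ is *counted* if some $\forall^nS.D$ with $n\geq1$ occurs in $C_{\mathcal S}$.

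**Definition 1** (Skolemization). Each occurrence of ${\geq}n\,R.D$ in $C_{\mathcal S}$ is annotated with fresh unary function symbols $f_1,\dots,f_n$. The annotated concept holds at $x$ if $f_1(x),\dots,f_n(x)$ are pairwise distinct $R$-neighbors of $x$ that satisfy $D$. The set of all these symbols is $F$. The theory $\mathsf{sk}(\mathcal K)$ consists of $\mathcal A$, the role axioms of $\mathcal S$, and the statement that the annotated $C_{\mathcal S}$ holds everywhere.

In *outer* Skolemization, each Skolem function instead depends on all universally quantified variables in whose scope it is introduced. We call $\mathcal S$ *unnested* if no at-least restriction of $C_{\mathcal S}$ occurs inside another restriction. For such $\mathcal S$ the two Skolemizations coincide. We use Definition 1 everywhere except in Section 5.3.

**Definition 2** (Constraint Satisfaction). A *Herbrand model* is a set of ground atoms, including equalities, that satisfies $\mathsf{sk}(\mathcal K)$ and the equality axioms. It is *minimal* if no proper subset is a Herbrand model. The constraints are *satisfied* in $\mathcal K$ if $\mathcal C$, under its ordinary first-order reading, holds in all minimal Herbrand models. Otherwise they are *violated*.

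It is convenient to factor out equality. By a *model* we mean a first-order model of $\mathsf{sk}(\mathcal K)$ in which $\approx$ is the identity. A structure is *generated* if each element is the value of a ground term. Herbrand models correspond to generated models, up to isomorphism.

For generated $N$ and $M$, we write $N\leq M$ if every ground atom true in $N$ is true in $M$. This holds exactly if there is a homomorphism from $N$ to $M$, which is then unique. Hence a generated model $M$ is minimal if and only if $N\leq M$ implies $N\cong M$ for all generated models $N$.

**Lemma 1.** *For each model $M$, some minimal model has a homomorphism into $M$.*

*Proof.* The theory $\mathsf{sk}(\mathcal K)$ is universal, so the generated substructure of $M$ is a model. Herbrand models are the propositional models of a set of finite ground clauses, so they are closed under intersections of chains. Zorn's lemma gives the claim. □

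The same proof works for outer Skolemization.

## 3. Motivation and Algorithm Overview

We first explain why equality makes minimality hard to check. We then outline our algorithm and discuss related work.

### 3.1 Minimizing Equality

Consider the assertion $A(a)$ and the following standard axioms.

$$A\sqsubseteq\exists r.B_1\sqcap\exists r.B_2\qquad\qquad A\sqsubseteq D\sqcup{\leq}1\,r.\top\tag{1}$$

There are two minimal models. In one, $D(a)$ holds and the witnesses $f_1(a)$ and $f_2(a)$ are distinct. In the other, $D(a)$ fails and the witnesses are merged.

If we drop the second axiom, the merged model is no longer minimal, although none of its concept or role facts can be deleted. The smaller model is obtained by splitting an element. Thus, to refute minimality, it is not enough to search through subsets of the relations of a given structure.

### 3.2 The Algorithm at a Glance

Unraveling a model gives a model that is smaller or equal. Hence all minimal models are forest-shaped, and it suffices to compare them with other forests.

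We describe a forest by a tree of local pieces, of which there are exponentially many. An alternating automaton can then walk over a forest $M$ while guessing a forest $N\leq M$ piece by piece. Several copies of the automaton may visit one element of $M$, which accounts for splitting. We show that $N$ is strictly smaller exactly if this is visible in a single piece. The complement of this automaton therefore recognizes the minimal models.

Unraveling fails when nominals, inverse roles, and counting are combined. A path of anonymous elements that runs into a nominal can then be forced to merge with an existing path. In Section 5.2 we use such paths as addresses, which lets a minimal model choose an arbitrary function on the natural numbers.

### 3.3 Related Work

#### 3.3.1 Logic Programs with Function Symbols

The closest results after those of Motik, Horrocks, and Sattler (2009) concern *bidirectional programs* (Eiter & Šimkus, 2009). These are disjunctive programs with unary function symbols, and their complexity was determined using tree automata. Our use of automata to test minimality follows that work, and our results for logics without equality and transitivity are close to it. Bidirectional programs have no equality, however, so splitting does not arise there. Gottlob, Hernich, Kupke, and Lukasiewicz (2021) study stable models of Skolemized guarded rules. Two of our reductions use the *saturation* technique of Eiter and Gottlob (1995).

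#### 3.3.2 Forests and Fixpoints

Forests with links back to named elements are familiar from tableau and hypertableau calculi, as is the merging of paths that end in a nominal (Horrocks & Sattler, 2007; Motik, Shearer, & Horrocks, 2009). We adapt this shape to structures with Skolem functions.

Bonatti and Peron (2004) proved that least fixpoints, nominals, inverse roles, and counting together cause undecidability. We share their idea of forcing a grid from injective roles by a least fixpoint. Their models may contain arbitrary edges, whereas ours must justify every edge and every equality.

#### 3.3.3 Other Semantics

Di Stefano, Manière, Ortiz, and Šimkus (2025) minimize all predicates over an arbitrary fixed domain, without Skolemization. They obtain undecidability already for $\mathcal{EL}$, by saturation and the tiling problem that we use in Section 5.3. Oudshoorn, Ortiz, and Šimkus (2025) validate SHACL constraints over a canonical model of a Horn ontology. Neither semantics is that of Definition 2.

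## 4. The Constraint Checking Algorithm

In this section, $\mathcal S$ is expressed in $\mathcal{SHIQ}$, $\mathcal{SHOQ}$, or $\mathcal{SHOI}$. We regard each $f\in F$ also as a binary relation, with edges $\langle x,f(x)\rangle$. An element is *named* if it is the value of an individual.

### 4.1 Forests

**Definition 3** (Forest). Consider a generated structure that satisfies the role axioms of $\mathcal S$. Let each unnamed element $y$ have a *parent* $p(y)$ with $y=f(p(y))$ for some $f\in F$, such that iterating $p$ always reaches a named element. The *root bag* is the set of named elements. The *bag of* an unnamed $y$ is the root bag extended with $y$ and $p(y)$. The structure is a *forest* if the following conditions hold.

- (F1) Each function edge lies inside a bag. The roles are the closure, under the role axioms, of the role edges that lie inside bags.
- (F2) If $P$ is a function symbol or a counted role, $x$ is named, $y$ is unnamed, and $P(x,y)$ holds, then $p(y)=x$.

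**Lemma 2** (Unraveling). *For each generated model $M$, there is a forest model $U\leq M$.*

*Proof.* The elements of $U$ are the sequences $x_0\dots x_m$ of elements of $M$ such that

- $x_0$ is named and $x_1$, if present, is unnamed;
- each $x_{i+1}$ is $f(x_i)$ for some $f\in F$, and differs from $x_i$ and (if $i\geq 1$) from $x_{i-1}$; and
- if $\mathcal S$ contains nominals, then $x_1,\dots,x_m$ are all unnamed.

Individuals denote the corresponding sequences of length one. The parent of a longer sequence is obtained by deleting its last element. Let $h(w)$ be the last element of $w$.

Let $\mathsf{near}(w)$ contain $w$, its parent, and its extensions by one element. If $w$ is named or $\mathcal S$ contains nominals, let it also contain all named elements. By construction, $h$ is injective on $\mathsf{near}(w)$ and the image contains $f(h(w))$ for each $f\in F$. We define $f(w)$ as the element of $\mathsf{near}(w)$ that is mapped to $f(h(w))$. Then $U$ is generated. We put $w$ into an atomic concept if and only if $h(w)$ is in it.

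Call $\langle w,w'\rangle$ *admissible* if $w'\in\mathsf{near}(w)$, or if $\mathcal S$ contains inverse roles and $w\in\mathsf{near}(w')$. We put an admissible pair into an atomic role if its image is in that role. These edges satisfy the role inclusions, since admissibility is symmetric when inverse roles occur. We close them under the role axioms. Since $M$ satisfies these axioms, $h$ is a homomorphism. The construction has two properties.

1. If $R$ occurs in $\mathcal S$, $w'\in\mathsf{near}(w)$, and $R(h(w),h(w'))$ holds, then $R(w,w')$ holds. This is immediate from the definition of the edges.
2. If $S$ is counted, all $S$-neighbors of $w$ are in $\mathsf{near}(w)$. Indeed, by (∗) the closure adds no $S$-edges. In $\mathcal{SHIQ}$ the relation $\mathsf{near}$ is symmetric. In $\mathcal{SHOQ}$, $S$ is atomic and admissibility is just $\mathsf{near}$. In $\mathcal{SHOI}$ no role is counted.

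Admissible pairs lie inside bags, so (F1) holds. Condition (F2) follows from Property 2 and the definition of $f(w)$. The named parts of $U$ and $M$ are isomorphic, so $U\models\mathcal A$.

It remains to show, by induction on subconcepts $D$ of $C_{\mathcal S}$, that $h(w)\in D^M$ implies $w\in D^U$. For $D=\{a\}$, note that in the presence of nominals only named elements have named images. The other literals and the Boolean cases are immediate. For ${\geq}n\,R.E$, the elements $f_i(w)$ have distinct images, are $R$-neighbors of $w$ by Property 1, and satisfy $E$ by induction. For $\forall^nR.E$, the map $h$ sends the $R$-neighbors of $w$ outside $E$ to $R$-neighbors of $h(w)$ outside $E$. If $n\geq1$, it does so injectively by Property 2. □

Hence every minimal model is a forest. Moreover, a generated model $M$ is not minimal if and only if some *forest* model $N\leq M$ is not isomorphic to $M$.

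### 4.2 Mosaics

A forest determines a tree whose nodes are a root and the unnamed elements. A node $y$ is a child of $p(y)$ if $p(y)$ is unnamed, and a child of the root otherwise. Each node has a bag and at most $k=\max(1,|N_I|\cdot|F|)$ children. The *core* of the root is the root bag, and the core of any other node $y$ is $\{y\}$.

Let $\Gamma$ contain the annotated subconcepts of $C_{\mathcal S}$, as well as $\forall T.D$ for each such subconcept $\forall R.D$ and each transitive $T\sqsubseteq^*R$.

**Definition 4** (Mosaic). Let each element $z$ of a forest carry a label $\lambda(z)\subseteq\Gamma$. The *mosaic* of a node is the union of its bag and the bags of its children. It records the values of individuals, the core, an ordering of the children, the parents of the children and of an unnamed core element, the labels, the atomic concepts, and all role and function edges that lie inside one of these bags.

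We call any finite object of this format a mosaic, and we identify isomorphic mosaics. A mosaic is *legal* if the following conditions hold.

- (M1) Each bag satisfies $\mathcal A$ and the role axioms of $\mathcal S$.
- (M2) Each $\lambda(z)$ contains $C_{\mathcal S}$ and not $\bot$. It contains all conjuncts of its conjunctions and some disjunct of each of its disjunctions. Its literals are true at $z$.
- (M3) Let $\forall R.D\in\lambda(z)$. If $R(z,z')$ is recorded, then $D\in\lambda(z')$. If $T(z,z')$ is recorded for a transitive $T\sqsubseteq^*R$, then $\forall T.D\in\lambda(z')$.
- (M4) Each core element has exactly one $f$-neighbor for each $f\in F$. Each child is an $f$-neighbor of its parent for some $f\in F$.
- (M5) Each ${\geq}n\,R.D$ and $\forall^nR.D$ with $n\geq1$ in the label of a core element holds in the mosaic, where $D$ is read as $\{z\mid D\in\lambda(z)\}$.
- (M6) Condition (F2) holds whenever $y$ is a child.

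A *mosaic tree* is a tree labeled with legal mosaics, with a root mosaic exactly at the root. Each node has one child for each child of its mosaic. The bag of the $i$-th child in that mosaic must coincide with the own bag in the mosaic of the $i$-th child node, including labels and parent. The structure *represented* by the tree is obtained by gluing the mosaics along these bags and closing under the role axioms.

A mosaic has at most $|N_I|+k+2$ elements, so there are exponentially many mosaics.

**Lemma 3** (Representation). *The structures represented by mosaic trees are exactly the forest models. In a represented structure, the atoms true inside a bag are exactly the recorded ones.*

*Proof.* Given a forest model, label each element with the concepts of $\Gamma$ that it satisfies. By (F1) and (F2), the function values of a core element lie in its mosaic, so all mosaics are legal. By (F1), they represent the given model.

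Conversely, take a mosaic tree. Its bags form a tree decomposition and agree on their intersections. We first show that the closure adds no edge inside a bag $B$. By (∗) and (M1), it suffices to show that, for $T$ transitive, a shortest nonempty $T$-path of recorded edges between elements of $B$ has length one.

Assume that it is longer. For each element $z$, let $B_z$ be the bag containing $z$ that is closest to $B$. Choose an inner element $z$ of the path for which $B_z$ is farthest from $B$. Each of its two neighbors $z'$ on the path shares a bag with $z$, and $B_{z'}$ is no farther from $B$ than $B_z$. Hence $z'\in B_z$. Since $T$ is transitive on $B_z$, we can shorten the path, which is a contradiction.

Now let $z$ be a core element of some node, and let $P$ be a function symbol or a counted role. All $P$-edges leaving $z$ are recorded in the mosaic of that node. For unnamed $z$, this is because every bag containing $z$ belongs to that mosaic. For named $z$, it follows from (M6). In both cases the closure adds no $P$-edges, by (∗). Together with (M4), this shows that the functions are well defined and that the structure is a forest.

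Finally, $D\in\lambda(z)$ implies that $z$ satisfies $D$, by induction on $D$. Literals and Boolean concepts are handled by (M2), and $\forall R.E$ by (M3) and (∗). The remaining restrictions are handled by (M5) and the previous paragraph. Thus $C_{\mathcal S}$ holds everywhere, and $\mathcal A$ holds by (M1). □

### 4.3 Comparing Forests

We next show that $\leq$ and $\cong$ can be tested one element at a time.

**Definition 5** (View). The *view* $\mathsf{view}_M(x)$ of an element $x$ is the set of pairs $\langle g,\alpha\rangle$ such that

- $g\in F\cup\{\mathrm{id}\}$;
- $\alpha$ is an atom $A(s)$, $r(s,t)$, $s\approx t$, or $f(s)\approx t$, with $s,t\in N_I\cup\{\xi,\eta\}$; and
- $\alpha$ is true in $M$ when the variables $\xi$ and $\eta$ denote $x$ and $g(x)$, respectively.

In a forest, $x$ and $g(x)$ lie in one bag of the mosaic whose core contains $x$. By Lemma 3, this mosaic determines the view of $x$.

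Let $N$ be a forest and $M$ a generated structure. Choose a name $a$ for each named element of $N$, and a symbol $f_y$ with $y=f_y(p(y))$ for each unnamed $y$. Define a map $h$ from $N$ to $M$ by $h(a^N)=a^M$ and $h(y)=f_y(h(p(y)))$.

**Lemma 4** (Locality). *Let $N$ and $M$ be forests. Then $N\leq M$ if and only if $\mathsf{view}_N(y)\subseteq\mathsf{view}_M(h(y))$ for all $y$. Furthermore, $N\cong M$ if and only if all these inclusions are equalities.*

*Proof.* A homomorphism from $N$ to $M$ must be $h$. It gives the inclusions, and equalities if it is an isomorphism.

Conversely, assume the inclusions. The inclusion at a named element shows that $h$ preserves all atoms of the root bag, including equalities between individuals. The inclusion at $p(y)$, for $g=f_y$, shows that $h$ preserves all atoms of the bag of $y$. By (F1) for $N$, and since $M$ satisfies the role axioms, $h$ is a homomorphism.

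Now assume equalities, and define $h'$ from $M$ to $N$ in the same way as $h$. Each $h'(x)$ is the value in $N$ of a term whose value in $M$ is $x$, so $h(h'(x))=x$. Hence $\mathsf{view}_M(x)=\mathsf{view}_N(h'(x))$ for all $x$. The first claim gives $M\leq N$, so $N\cong M$. □

### 4.4 The Automata

We use two-way alternating parity tree automata (2ATAs), padding all trees with blank nodes to make them $k$-ary. These automata are closed under complement, union, and intersection with linear growth in the number of states. We need the following result of Vardi (1998). A 2ATA with $q$ states has an equivalent nondeterministic parity automaton with $2^{\mathrm{poly}(q,k)}$ states and $\mathrm{poly}(q,k)$ priorities. The translation and an emptiness test take time $2^{\mathrm{poly}(q,k)}$ times a polynomial in the size of the 2ATA.

**Lemma 5** (Minimality). *One can construct a 2ATA of exponential size that accepts a mosaic tree if and only if the represented model $M$ is minimal.*

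*Proof.* We construct an automaton for the complement. It *points* to an element $x$ of $M$ by visiting the node whose core contains $x$, remembering a name for $x$ if that node is the root. It can then read $\mathsf{view}_M(x)$. It can also move the pointer to $f(x)$, by staying, stepping to an adjacent node, or walking to the root.

Besides the pointer, a state holds a legal mosaic $\tau$, a core element $z$ of $\tau$, and a bit. Initially, the automaton guesses a legal root mosaic. For each core element, with chosen name $a$, it starts a copy that points to $a^M$. Exactly one of these copies has bit 1. A copy that holds $\tau$ and $z$ and points to $x$ proceeds as follows.

1. It checks that the view of $z$ in $\tau$ is contained in $\mathsf{view}_M(x)$.
2. For each child $y$ with parent $z$ in $\tau$, it guesses a legal non-root mosaic whose own bag coincides with the bag of $y$. It starts a copy that holds this mosaic and its core element and points to $f_y(x)$.
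3. If its bit is 1 and the inclusion in Step 1 is an equality, it passes bit 1 to exactly one new copy, rejecting if there is none. All other new copies get bit 0.

A run is accepting if no infinite path of the run has bit 1 throughout.

The guesses of a run form a mosaic tree, which represents a forest model $N$ by Lemma 3. The copy for an element $y$ of $N$ points to $h(y)$. The bit can be disposed of exactly if some inclusion is strict. By Lemma 4, an accepting run therefore exists if and only if some forest model $N\leq M$ is not isomorphic to $M$. By Lemma 2, this means that $M$ is not minimal. □

To evaluate the constraints, we write their concepts using only $\top$, atomic concepts, nominals, $\neg$, $\sqcap$, and ${\geq}n$ with $n\geq 1$. We extend the tree labels so that each core element $x$ carries a set $\mu(x)$ of subconcepts of $\mathcal C$. We call $\mu$ *correct* if each $\mu(x)$ consists of exactly the subconcepts true at $x$.

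**Lemma 6** (Constraints). *One can construct a 2ATA of exponential size that accepts a mosaic tree extended with $\mu$ if and only if $\mu$ is correct and the represented model does not satisfy $\mathcal C$.*

*Proof.* Call $\exists\vec x.\psi$ a *pattern* if $\psi$ is a Boolean combination of atoms $A(x)$, $x\approx a$, $x\approx y$, $R(x,y)$, $D\in\mu(x)$, and formulae

$$\forall z.\,[R(x,z)\wedge D\in\mu(z)\rightarrow z\approx y_1\vee\dots\vee z\approx y_m].$$

Suppose that the values of $\vec x$ are marked in the tree. A 2ATA with polynomially many states can keep track of one element of the current bag, move between bags containing that element, and follow recorded edges. By (∗), it can thus search the $R$-neighbors of a marked element for one with given marks and labels. Such searches and their complements suffice to evaluate $\psi$. We also check that each mark occurs exactly once. We then translate this automaton into a nondeterministic one and project out the marks. This gives an automaton of exponential size for the pattern.

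By induction on concepts, $\mu$ is correct if and only if no element $x$ shows one of the following errors:

- $\mu$ evaluates $\top$, an atomic concept, a nominal, or a Boolean connective wrongly at $x$;
- ${\geq}n\,R.D\notin\mu(x)$, although $x$ has $n$ distinct $R$-neighbors labeled with $D$; or
- ${\geq}n\,R.D\in\mu(x)$, although all $R$-neighbors of $x$ labeled with $D$ are among some $y_1,\dots,y_{n-1}$.

These are polynomially many patterns, each of polynomial size. Given a correct $\mu$, the failure of a GCI or a role axiom of $\mathcal C$ is a pattern too. A Boolean combination of the corresponding automata is the required 2ATA. □

We can now prove the upper bound.

**Theorem 1.** *Constraint satisfaction is decidable in* 2ExpTime *if $\mathcal S$ is expressed in $\mathcal{SHIQ}$, $\mathcal{SHOQ}$, or $\mathcal{SHOI}$, and $\mathcal C$ in $\mathcal{SHOIQ}$.*

*Proof.* An automaton of exponential size checks that its input is a mosaic tree. We intersect it with the automata of Lemmas 5 and 6. By Lemmas 2 and 3, the result accepts some tree if and only if the constraints are violated. It has exponential size and $k$ is polynomial, so emptiness can be tested in doubly exponential time. □

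The mosaic trees of minimal models thus form a regular language, and a forest is MSO-interpretable in its mosaic tree. By the theorem of Rabin (1969), satisfaction remains decidable if the constraints are arbitrary MSO sentences.

## 5. Lower Bounds

We show that Theorem 1 is optimal, and that it extends neither to $\mathcal{ALCOIF}$ nor to outer Skolemization.

Call a concept *positive* if it is built from $\top$, atomic concepts, and nominals using $\sqcap$, $\sqcup$, and $\exists$. A *denial* is a GCI $C\sqsubseteq\bot$ with $C$ positive. A structure that has a homomorphism into a model of a denial satisfies that denial. A *rule* is a GCI with a positive left-hand side whose right-hand side is built from atomic concepts using $\sqcap$ and $\forall$. Rules are definite Horn formulae, so each fact in their least solution has a finite derivation.

### 5.1 The Logic $\mathcal{ALC}$

We reduce from acceptance by alternating Turing machines with exponential space, which is 2ExpTime-complete (Chandra, Kozen, & Stockmeyer, 1981). Let such a machine use $2^n>|w|$ cells on a nonempty input $w$. We assume that all computations halt and that each nonhalting configuration has two successors. We write configurations as words in which the head cell also carries the state. Each cell of the $i$-th successor is then a function $\delta_i$ of the old cell and its two neighbors, with $\#$ standing for a missing neighbor.

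A *letter* is a tuple $\langle q,i,b^-,b,b^+,m\rangle$. It consists of a state $q$, an index $i\in\{1,2\}$, a cell content $b$, neighboring contents $b^-$ and $b^+$ (possibly $\#$), and a position $m\in\{0,\dots,|w|,*\}$. If $b$ carries a state, that state must be $q$. If $m\neq*$, then $b$ must be the content of cell $m$ of the initial configuration.

Consider a tree labeled with letters, in which each node has zero or two children. The *address* of a node is its depth modulo $2^n$, and a node is *last* if its address is $2^n-1$. The tree is a *computation tree* if it is finite and satisfies the following conditions.

- (C1) The root has $m=0$ and $b^-=\#$. Last nodes have $b^+=\#$. Leaves are last and have an accepting $q$.
- (C2) The children of a node that is not last have the same $q$ and $i$ as the node. Their $b^-$ and $b$ are its $b$ and $b^+$. Their position is $\min(m+1,|w|)$, or $*$ if $m=*$.
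- (C3) A last node with children has a nonhalting $q$, and its children have $b^-=\#$ and $m=*$. If $q$ is universal, the $j$-th child has $i=j$.
- (C4) If $y$ is a descendant of $x$ at distance $2^n$, then $b(y)=\delta_{i(y)}(b^-(x),b(x),b^+(x))$.

Along each path, the blocks of $2^n$ nodes spell successive configurations, starting with the initial one. Hence a computation tree witnesses acceptance. Conversely, an accepting computation gives a computation tree by duplicating subtrees inside blocks. Let $V$ be the set of pairs of letters allowed by (C4).

The ABox is $\{\mathit{Root}(a),\mathit{Node}(a)\}$. The following axioms generate a tree, where $j$ ranges over the $n$ address bits and $\theta$ over the letters.

$$\mathit{Node}\sqsubseteq(\mathit{Leaf}\sqcup\mathit{Inner})\sqcap\textstyle\bigsqcap_j(B_j^0\sqcup B_j^1)\sqcap\bigsqcup_\theta L_\theta\tag{2}$$

$$\mathit{Inner}\sqsubseteq\exists r_1.\mathit{Node}\sqcap\exists r_2.\mathit{Node}\tag{3}$$

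We call the concepts in (2) *data concepts*. We add polynomially many denials over these concepts and $\mathit{Root}$. They say that each choice in (2) is exclusive, that the address is zero at the root and is incremented modulo $2^n$ along $r_1$ and $r_2$, and that (C1)–(C3) hold.

Condition (C4) is checked by minimality. A *test* $\langle\alpha,\theta\rangle$ consists of an address and a letter, and it is encoded by the *test concepts* $P_j^0$, $P_j^1$, and $Q_\theta$. We use the following abbreviations, with $c$ ranging over $\{0,1\}$.

$$\begin{aligned}
\mathit{At}&=\textstyle\bigsqcap_j\bigsqcup_c(B_j^c\sqcap P_j^c)&\mathit{Off}&=\textstyle\bigsqcup_j\bigsqcup_c(B_j^c\sqcap P_j^{1-c})\\
\mathit{Match}&=\textstyle\bigsqcup_{\langle\theta,\theta'\rangle\in V}(Q_\theta\sqcap L_{\theta'})&\mathit{Other}&=\textstyle\bigsqcup_{\theta\neq\theta'}(Q_\theta\sqcap L_{\theta'})\\
\mathit{Both}(C)&=\exists r_1.C\sqcap\exists r_2.C
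\end{aligned}$$

The remaining standard axioms are as follows, where $X$ ranges over the test concepts.

$$\mathit{Root}\sqsubseteq\textstyle\bigsqcap_j(P_j^0\sqcup P_j^1)\sqcap\bigsqcup_\theta Q_\theta\tag{4}$$

$$X\sqsubseteq\forall r_1.X\sqcap\forall r_2.X\tag{5}$$

$$(\mathit{At}\sqcap\mathit{Match})\sqcup(\mathit{Off}\sqcap(\mathit{Leaf}\sqcup\mathit{Both}(\mathit{Good})))\sqsubseteq\mathit{Good}\tag{6}$$

$$\mathit{Leaf}\sqcup(\mathit{Both}(\mathit{Ok})\sqcap(\mathit{Off}\sqcup\mathit{Other}\sqcup\mathit{Both}(\mathit{Good})))\sqsubseteq\mathit{Ok}\tag{7}$$

$$\mathit{Root}\sqcap\mathit{Ok}\sqsubseteq X\tag{8}$$

The only constraint is $\mathit{Root}\sqsubseteq\neg\mathit{Ok}$.

**Theorem 2.** *Constraint satisfaction is* 2ExpTime*-hard for unnested $\mathcal{ALC}$ TBoxes and a fixed constraint.*

*Proof.* Take a tree labeled with data concepts, put one test $\langle\alpha,\theta\rangle$ at its root, and apply the rules (5)–(7). Then $\mathit{Good}$ is derived at $y$ exactly if, on each path starting at $y$, the first node with address $\alpha$ (if any) has a letter $\theta'$ with $\langle\theta,\theta'\rangle\in V$. This follows by induction on the distance to the next occurrence of $\alpha$. Consequently,

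> (†) $\mathit{Ok}$ is derived at the root if and only if the tree is finite and (C4) holds for all $x$ with address $\alpha$ and letter $\theta$.

We show that the constraint is violated if and only if a computation tree exists.

(⇒) Let a minimal model $M$ violate the constraint. By minimality $\mathit{Root}$ holds only at $a$, so $\mathit{Ok}(a)$ holds. By (8), all test concepts hold at $a$. Starting from $a$, apply the Skolem functions of (3) to each term whose value is in $\mathit{Inner}$. This gives a tree of terms, labeled with the data concepts of their values. By the denials, it satisfies (C1)–(C3).

Fix a test. Let $N$ be the structure on all ground terms that contains this tree, $\mathit{Root}(a)$, and the test at $a$, and is closed under (5)–(8). Then $N\leq M$, so $N$ satisfies the denials and is a model. By minimality, $\mathit{Ok}(a)$ holds in $N$. Rule (8) cannot be used before this fact is derived, so (†) applies. Since the test was arbitrary, the tree is a computation tree.

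(⇐) Turn a computation tree into a model $M_0$ by making all test concepts, $\mathit{Good}$, and $\mathit{Ok}$ true everywhere. By Lemma 1, some minimal model $M$ maps into $M_0$. Each choice in (2) must be made in $M$, and the homomorphism leaves only one option. By induction on depth, $M$ thus contains a copy of the tree with the same data concepts. By (4), it contains some test at $a$. Hence $\mathit{Ok}(a)$ holds by (†) and the monotonicity of rules. □

### 5.2 Nominals, Inverse Roles, and Functionality

A *recurring tiling problem* consists of a finite set $\mathcal D$ of tiles, relations $H,V\subseteq\mathcal D^2$, and a tile $d_0$. A solution is a map $\mathbb N^2\to\mathcal D$ that respects $H$ horizontally and $V$ vertically and uses $d_0$ infinitely often in the first column. The existence of a solution is $\Sigma^1_1$-complete (Harel, 1985).

We number the cells by $[i,j]=(i+j)(i+j+1)/2+j$. Then $[i,j]\mapsto[i+1,j]$ is the increasing enumeration of the numbers outside the first column, and $[i,j+1]=[i+1,j]+1$. We represent this enumeration by a role $t$ and the successor function by a role $s$.

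The ABox is $\{\mathit{Num}(o)\}$. The first group of axioms generates the numbers, guesses $t$, and places the tiles.

$$\top\sqsubseteq{\leq}1\,R.\top\ \text{ for }R\in\{s,s^-,t,t^-\}\qquad\qquad\{o\}\sqsubseteq\forall s^-.\bot\tag{9}$$

$$\mathit{Num}\sqsubseteq\exists s.\mathit{Num}\sqcap\exists t.\mathit{Num}\sqcap\exists u.\{o\}\sqcap(\{o\}\sqcup\exists s^-.\mathit{Num})\sqcap\textstyle\bigsqcup_dD_d\tag{10}$$

$$D_d\sqcap\exists t.D_{d'}\sqsubseteq\bot\ \text{ for }\langle d,d'\rangle\notin H\qquad D_d\sqcap\exists t.\exists s.D_{d'}\sqsubseteq\bot\ \text{ for }\langle d,d'\rangle\notin V\tag{11}$$

By (10), a $t$-neighbor starts a descending $s$-path. If this path reaches $o$ after $j$ steps, then (9) merges the neighbor with the number $j$.

The second group verifies the guess. The concept $E$ marks the first column. The concepts $X$ and $Y$ sweep through the domain and the range of $t$, each waiting for the other. The concept $Z$ checks recurrence.

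$$\{o\}\sqcup\exists s^-.\exists t^-.E\sqsubseteq E\tag{12}$$

$$\{o\}\sqcup(\exists s^-.Y\sqcap(E\sqcup\exists t^-.X))\sqsubseteq Y\tag{13}$$

$$(\{o\}\sqcup\exists s^-.X)\sqcap\exists t.\exists s^-.Y\sqsubseteq X\tag{14}$$

$$(E\sqcap D_{d_0})\sqcup\exists s.Z\sqsubseteq Z\tag{15}$$

$$E\sqcap\exists t^-.\top\sqsubseteq\bot\tag{16}$$

The only constraint is $\{o\}\sqsubseteq\exists u^-.(\mathit{Num}\sqcap\neg(X\sqcap Z))$. By (10), a model violates it exactly if $\mathit{Num}\subseteq X\cap Z$.

In any model, let $c_0=o$ and let $c_{i+1}$ be the $s$-neighbor of $c_i$. By (9) and (10), these elements exist, are distinct, belong to $\mathit{Num}$, and form a set closed under $s$ and $s^-$.

**Lemma 7** (Soundness). *If the constraint is violated, then the tiling problem has a solution.*

*Proof.* Let $M$ be a minimal model with $\mathit{Num}\subseteq X\cap Z$, and identify $c_i$ with $i$. The extensions of $E$, $X$, $Y$, and $Z$ form the least solution of (12)–(15), since shrinking them to that solution gives a model. We compute the least solution in stages.

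By induction on stages, $X,Y\subseteq\mathbb N$. Each $x\in\mathbb N$ is in $X$, so by (14) its unique $t$-neighbor $t(x)$ is in $\mathbb N$. By (9), $t$ is injective. By (12), $E=\{e_0,e_1,\dots\}$ with $e_0=0$ and $e_{j+1}=t(e_j)+1$. By (16), $E$ is disjoint from the range of $t$.

Numbers enter $X$ in increasing order, and likewise for $Y$. Consider $x$ and some $y<t(x)$ outside $E$. By (14), $t(x)-1$ enters $Y$ before $x$ enters $X$, and hence so does $y$. By (13), $y=t(x')$ for some $x'$ that enters $X$ earlier still. Thus $x'<x$. It follows that $t(x)$ is the least number outside $E\cup\{t(0),\dots,t(x-1)\}$. In other words, $t$ is the increasing enumeration of $\mathbb N\setminus E$.

Since $0\in E$, we have $e_j<t(e_j)<e_{j+1}$. Below $t(e_j)$ there are therefore exactly $j+1$ numbers in $E$ and exactly $e_j$ numbers outside $E$. So $e_{j+1}=e_j+j+2$, which gives $e_j=[0,j]$. Hence $t([i,j])=[i+1,j]$ for all $i$ and $j$.

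Assign to each cell a tile $d$ such that $D_d$ holds at its number, choosing $d_0$ whenever possible. By (11), this respects $H$ and $V$. Every number is in $Z$, so by (15) it lies at or below some element of $E\cap D_{d_0}$. Thus $d_0$ recurs in the first column. □

**Lemma 8** (Completeness). *If the tiling problem has a solution, then the constraint is violated.*

*Proof.* Let $M_0$ have domain $\mathbb N$, with $o=0$, $s$ the successor function, $t([i,j])=[i+1,j]$, and $u=\mathbb N\times\{0\}$. Let $E$ be the first column, and let the $D_d$ describe the solution. Let $\mathit{Num}$, $X$, $Y$, and $Z$ hold everywhere. With the evident Skolem functions, $M_0$ is a model. By Lemma 1, some minimal model $M$ has a homomorphism $h$ into $M_0$. Clearly, $h(c_i)=i$.

We show by induction on $h(z)$ that each $z\in\mathit{Num}^M$ equals $c_{h(z)}$. If $h(z)=0$, then $z$ has no $s^-$-neighbor, so $z=o$ by (10). Otherwise $z\neq o$, so $z$ has an $s^-$-neighbor in $\mathit{Num}$. That neighbor is $c_{h(z)-1}$ by induction, and $z=c_{h(z)}$ since $s$ is functional.

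Hence $\mathit{Num}^M=\{c_0,c_1,\dots\}$, and on this set $t$ and the tiles are as in $M_0$. Rule (12) derives $E$ on the first column, and (15) derives $Z$ at every $c_i$. Each number below $t(x)$ is in the first column or equals $t(x')$ for some $x'<x$. By induction on $x$, rules (13) and (14) thus derive $Y$ below $t(x)$ and then $X$ at $x$. So $\mathit{Num}\subseteq X\cap Z$ in $M$. □

**Theorem 3.** *Constraint satisfaction is $\Pi^1_1$-complete for every logic between $\mathcal{ALCOIF}$ and $\mathcal{SHOIQ}$. Hardness holds for unnested TBoxes and a fixed constraint.*

*Proof.* Hardness follows from Lemmas 7 and 8. For membership, let $I$ be a set of ground atoms. That $I$ is a Herbrand model violating $\mathcal C$ is arithmetical in $I$.

Such an $I$ is minimal if and only if, for each $\alpha\in I$, the ground instances of $\mathsf{sk}(\mathcal K)$ and the equality axioms are unsatisfiable together with $\{\neg\alpha\}\cup\{\neg\beta\mid\beta\notin I\}$. By compactness, this is arithmetical in $I$ as well. Hence violation is in $\Sigma^1_1$. □

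### 5.3 Outer Skolemization

Under outer Skolemization, an axiom $A\sqsubseteq\forall T.\exists p.B$ receives a binary Skolem function. If $T$ is transitive, this function can fill a two-dimensional table.

It is undecidable whether a finite set of Wang tiles can tile some finite rectangle so that the whole boundary is white (Yang, 2014). Since such a rectangle can be repeated, we may require at least two rows and two columns.

We generate one $s$-chain that lists the rows and then the columns. The *row types* are $\mathit{Bot}$, $\mathit{Even}$, $\mathit{Odd}$, and $\mathit{Top}$, and $\mathit{Row}$ abbreviates their union. The *column types* are $\mathit{Left}$, $\mathit{Mid}$, and $\mathit{Right}$, and $\mathit{Col}$ abbreviates their union. The ABox is $\{\mathit{Bot}(a)\}$. The role $T$ is transitive, with $s\sqsubseteq T$. Below, $K$ and $L$ range over distinct row types.

$$\mathit{Bot}\sqcup\mathit{Odd}\sqsubseteq\exists s.(\mathit{Even}\sqcup\mathit{Top})\qquad\mathit{Even}\sqsubseteq\exists s.(\mathit{Odd}\sqcup\mathit{Top})\tag{17}$$

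$$\mathit{Top}\sqsubseteq\exists s.\mathit{Left}\qquad\mathit{Left}\sqcup\mathit{Mid}\sqsubseteq\exists s.(\mathit{Mid}\sqcup\mathit{Right})\tag{18}$$

$$\mathit{Bot}\sqsubseteq\mathit{Seek}\qquad\mathit{Seek}\sqsubseteq\mathit{Pick}\sqcup\forall s.\mathit{Seek}\qquad\mathit{Pick}\sqsubseteq\mathit{Act}\sqcap\forall s.\mathit{Act}\tag{19}$$

$$\mathit{Act}\sqcap K\sqsubseteq\forall T.(\neg\mathit{Col}\sqcup\exists p_K.\textstyle\bigsqcup_dD_d)\tag{20}$$

Axioms (19) activate two consecutive rows. For an active row $x$ of type $K$ and a column $y$, axiom (20) attaches to $y$ a *cell* $g_K(x,y)$ that carries a tile.

We add denials stating that the seven types are pairwise disjoint, and likewise the $D_d$. We also deny $\exists p_{\mathit{Bot}}.D_d$, $\exists p_{\mathit{Top}}.D_d$, $\mathit{Left}\sqcap\exists p_K.D_d$, and $\mathit{Right}\sqcap\exists p_K.D_d$ whenever the corresponding side of $d$ is not white.

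Let $\mathit{Win}_{KL}$ be the union of the concepts

$$\exists p_K.D_{d_1}\sqcap\exists p_L.D_{d_3}\sqcap\exists s.(\exists p_K.D_{d_2}\sqcap\exists p_L.D_{d_4})$$

over all correctly tiled $2\times2$ squares with lower row $d_1d_2$ and upper row $d_3d_4$. The remaining standard axioms are the following rules.

$$\mathit{Right}\sqcup((\mathit{Row}\sqcup\mathit{Win}_{KL})\sqcap\exists s.W_{KL})\sqsubseteq W_{KL}\tag{21}$$

$$(\mathit{Pick}\sqcap K\sqcap\exists s.L\sqcap W_{KL})\sqcup(\mathit{Seek}\sqcap\mathit{Top})\sqcup\exists s.\mathit{Ok}\sqsubseteq\mathit{Ok}\tag{22}$$

$$\mathit{Bot}\sqcap\mathit{Ok}\sqsubseteq\mathit{Seek}\sqcap\mathit{Pick}\sqcap\forall T.(\mathit{Seek}\sqcap\mathit{Pick})\tag{23}$$

The only constraint is $\mathit{Bot}\sqsubseteq\neg\mathit{Ok}$.

**Theorem 4.** *Under outer Skolemization, constraint satisfaction is undecidable for $\mathcal{SH}$ and a fixed constraint.*

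*Proof.* We show that the constraint is violated if and only if some rectangle can be tiled.

(⇒) Let a minimal model $M$ violate the constraint. By minimality $\mathit{Bot}$ holds only at $a$, so $\mathit{Ok}(a)$ holds. Let $c_0=a,c_1,\dots$ be the chain of terms produced by (17) and (18) in $M$. By (23) and (19), all $c_i$ satisfy $\mathit{Seek}$, $\mathit{Pick}$, and $\mathit{Act}$. Thus each pair of a row and a column has a cell with a unique tile.

Let $c_i$ be a row that is not of type $\mathit{Top}$. Let $N_i$ be the structure on all ground terms that contains

- the chain with its types;
- $\mathit{Seek}$ at $c_0,\dots,c_i$, $\mathit{Pick}$ at $c_i$, and $\mathit{Act}$ at $c_i$ and $c_{i+1}$; and
- the cells of the rows $c_i$ and $c_{i+1}$, with their edges and tiles as in $M$.

We close $N_i$ under the role axioms, (21), and (22). Then $N_i\leq M$. If $\mathit{Ok}(a)$ were false in $N_i$, then $N_i$ would also satisfy (23), so it would be a model strictly below $M$. Hence $\mathit{Ok}(a)$ holds in $N_i$.

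In $N_i$, no element satisfies $\mathit{Seek}\sqcap\mathit{Top}$, and only $c_i$ satisfies $\mathit{Pick}$. So $W_{KL}$ is derived at $c_i$, where $K$ and $L$ are the types of $c_i$ and $c_{i+1}$. By (21), the chain is finite and all columns except the last satisfy $\mathit{Win}_{KL}$. Since $K\neq L$, each column of $N_i$ has exactly one $p_K$-neighbor and one $p_L$-neighbor. Thus all $2\times2$ squares in these two rows are correctly tiled.

This applies to every row except the top one, and in particular to $c_0$. The cells therefore tile a finite rectangle, whose boundary is white by the denials.

(⇐) Given a tiled rectangle, let $M_0$ consist of the corresponding chain and one element for each cell. Let $\mathit{Seek}$, $\mathit{Pick}$, $\mathit{Act}$, $\mathit{Ok}$, and all $W_{KL}$ hold on the whole chain. With the evident Skolem functions, $M_0$ is a model. By Lemma 1, some minimal model $M$ maps into $M_0$. As in Theorem 2, $M$ contains the chain with the same types.

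By (19), either $\mathit{Seek}$ reaches the top row in $M$, or $\mathit{Pick}$ holds at some lower row $c_i$. In the first case, (22) derives $\mathit{Ok}(a)$. In the second, (20) gives the cells of $c_i$ and $c_{i+1}$, and the homomorphism forces them to carry the same tiles as in $M_0$. Then (21) and (22) derive $\mathit{Ok}(a)$. □

## 6. Conclusion

With unary Skolem functions, integrity constraints over $\mathcal{SHOIQ}$ ontologies can be checked in doubly exponential time as soon as one of nominals, inverse roles, and number restrictions is absent. This bound is optimal already for $\mathcal{ALC}$. With all three features, neither satisfaction nor violation is semidecidable, even for unnested OWL DL ontologies. The choice of Skolemization also matters: over $\mathcal{SH}$, it separates 2ExpTime from undecidability.

We have not determined the complexity when numbers are written in binary, nor the effect of outer Skolemization on nested axioms in the decidable logics without transitive roles.

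## References

Baader, F., Calvanese, D., McGuinness, D., Nardi, D., & Patel-Schneider, P. F. (Eds.). (2007). *The Description Logic Handbook* (2nd edition). Cambridge University Press.

Bonatti, P. A., & Peron, A. (2004). On the undecidability of logics with converse, nominals, recursion and counting. *Artificial Intelligence, 158*(1), 75–96.

Chandra, A. K., Kozen, D. C., & Stockmeyer, L. J. (1981). Alternation. *Journal of the ACM, 28*(1), 114–133.

Di Stefano, F., Manière, Q., Ortiz, M., & Šimkus, M. (2025). Minimal model reasoning in description logics: Don't try this at home! In *Proc. KR 2025*. arXiv:2508.05350.

Eiter, T., & Gottlob, G. (1995). On the computational cost of disjunctive logic programming: Propositional case. *Annals of Mathematics and Artificial Intelligence, 15*, 289–323.

Eiter, T., & Šimkus, M. (2009). Bidirectional answer set programs with function symbols. In *Proc. IJCAI 2009*.

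Gottlob, G., Hernich, A., Kupke, C., & Lukasiewicz, T. (2021). Stable model semantics for guarded existential rules and description logics: Decidability and complexity. *Journal of the ACM, 68*(5).

Harel, D. (1985). Recurring dominoes: Making the highly undecidable highly understandable. *Annals of Discrete Mathematics, 24*, 51–72.

Horrocks, I., & Sattler, U. (2007). A tableau decision procedure for $\mathcal{SHOIQ}$. *Journal of Automated Reasoning, 39*(3), 249–276.

Motik, B., Horrocks, I., & Sattler, U. (2009). Bridging the gap between OWL and relational databases. *Journal of Web Semantics, 7*(2), 74–89.

Motik, B., Shearer, R., & Horrocks, I. (2009). Hypertableau reasoning for description logics. *Journal of Artificial Intelligence Research, 36*, 165–228.

Oudshoorn, A., Ortiz, M., & Šimkus, M. (2025). SHACL validation in the presence of ontologies: Semantics and rewriting techniques. arXiv preprint.

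Rabin, M. O. (1969). Decidability of second-order theories and automata on infinite trees. *Transactions of the American Mathematical Society, 141*, 1–35.

Vardi, M. Y. (1998). Reasoning about the past with two-way automata. In *Proc. ICALP 1998*, pp. 628–641.

Yang, J. (2014). Rectangular tileability and complementary tileability are undecidable. *European Journal of Combinatorics, 41*, 20–34.
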